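\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb, mathtools}
\usepackage{a4wide}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\renewcommand{\Im}{\mathrm{Im}}
\renewcommand{\Re}{\mathrm{Re}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Splitting locally harmonic Maass forms]{Splitting the locally harmonic Maass forms associated to periods by the residue theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\allowdisplaybreaks

\begin{document}

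\begin{abstract}
L\"obrich and Schwagenscheidt showed that the periods of Petersson's two-variable Poincar\'e series are locally harmonic Maass forms which split into Eichler integrals and an explicit local polynomial. We give a short proof of their theorem, in full generality, by evaluating the defining integral. The main step is one application of the residue theorem in the right half-plane. The period formula of Kohnen and Zagier, on which the original proof rests, is not used.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Locally harmonic Maass forms and their splittings}
A harmonic Maass form of weight $2-2k$, in the sense of Bruinier and Funke \cite{bf}, is the sum of two Eichler integrals and a polynomial. Bringmann, Kane, and Kohnen \cite{bkk} introduced \emph{locally harmonic Maass forms}, which may jump along geodesics. For these, the polynomial changes whenever one of the geodesics is crossed, and it carries arithmetic information. L\"obrich and Schwagenscheidt \cite{ls1} recognized the functions of \cite{bkk} as traces of cycle integrals of a Poincar\'e series of Petersson. In \cite{ls2} they integrated the same series along the imaginary axis, found the splitting of the resulting functions, and deduced rationality results for periods of meromorphic modular forms. The purpose of this note is to simplify the proof of that splitting.

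Throughout, $k\geq 2$ and $0\leq n\leq 2k-2$ are integers, $\Gamma:=\SL_2(\Z)$, $\tau=u+iv\in\HH$, and $e(x):=e^{2\pi i x}$. For $M=\smat abcd$ we write $(f|_\kappa M)(z):=(cz+d)^{-\kappa}f(Mz)$. Petersson's series and its periods are
\begin{align}
H_{k,k-1}(z,\tau)&:=\sum_{M\in\Gamma}\frac{v^{2k-1}}{(z-\tau)(z-\overline{\tau})^{2k-1}}\Big|_{2-2k,\tau}M,\label{eq Petersson}\\
\mathcal{H}_{1-k,n}(\tau)&:=\frac{(2i)^{2k-2}}{2\pi}\int_0^\infty H_{k,k-1}(iy,\tau)y^n\,dy.\label{eq H}
\end{align}
If $\tau$ belongs to $E_1:=\bigcup_{M\in\Gamma}M(i\R_+)$, then the integrand may have simple poles, and the integral is a Cauchy principal value.

For $f(z)=\sum_{m\geq0}c_f(m)e(mz)$ in $M_{2k}$, the $n$-th period is $r_n(f):=n!(2\pi)^{-n-1}L_f(n+1)$, and the two Eichler integrals are
\[
\mathcal{E}_f(\tau):=\sum_{m\geq1}\frac{c_f(m)}{m^{2k-1}}e(m\tau),\qquad
f^*(\tau):=-\sum_{m\geq1}\frac{\overline{c_f(m)}}{(4\pi m)^{2k-1}}\Gamma(2k-1,4\pi mv)e(-m\tau),
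\]
where $\Gamma(s,x)$ is the incomplete Gamma function. Let $E_{2k}$ be the Eisenstein series with constant term $1$, and define $R_n\in S_{2k}$ by $\langle f,R_n\rangle=r_n(f)$ for all $f\in S_{2k}$. Finally, for $\tau\notin E_1$ we put $\mathbb{B}_m(\tau):=B_m(\tau-\lfloor u\rfloor)$, with the Bernoulli polynomial $B_m$, and
\begin{align*}
\mathcal{B}_n(\tau)&:=\frac{(-i)^{n+1}}{n+1}\mathbb{B}_{n+1}(\tau)+\frac{i^{n+1}}{2k-1-n}\mathbb{B}_{2k-1-n}(\tau),\\
\mathcal{S}_n(\tau)&:=\frac{(-i)^{n+1}}{2}\sum_{\substack{M=\smat abcd\in\Gamma\\ ac>0,\ \Re(M\tau)<0}}\left(\tau^n-(-1)^n\tau^{2k-2-n}\right)\Big|_{2-2k}M.
\end{align*}
We will see that this sum is finite, and empty for $v>\frac12$. Its range depends only on the connected component of $\HH\setminus E_1$ containing $\tau$, so $\mathcal{B}_n$ and $\mathcal{S}_n$ are polynomials on each component.

\begin{theorem}[\cite{ls2}, Theorem 1.3]\label{theorem splitting}
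For all $\tau\in\HH$,
\begin{equation}\label{eq splitting}
\begin{split}
\mathcal{H}_{1-k,n}(\tau)&=\mathcal{P}_{1-k,n}(\tau)+(-1)^{n+1}\frac{(2k-2)!}{(4\pi)^{2k-1}}\mathcal{E}_{R_n}(\tau)-R_n^*(\tau)\\
&\quad-\left((-1)^k\delta_{n=0}+\delta_{n=2k-2}\right)\frac{(2k-2)!}{(2\pi)^{2k-1}}\mathcal{E}_{E_{2k}}(\tau).
\end{split}
\end{equation}
Here $\mathcal{P}_{1-k,n}:=r_n(E_{2k})+\mathcal{B}_n+\mathcal{S}_n$ outside $E_1$, while for $\Re(M\tau)=0$ with $M\in\Gamma$,
\[
\mathcal{P}_{1-k,n}(\tau):=\lim_{\varepsilon\to0+}\frac12\Big(\mathcal{P}_{1-k,n}\big(M^{-1}(M\tau-\varepsilon)\big)+\mathcal{P}_{1-k,n}\big(M^{-1}(M\tau+\varepsilon)\big)\Big).
\]
\end{theorem}

\begin{remark}
In the arXiv version of \cite{ls2}, whose numbering we use, the factor in front of the sum in $\mathcal{S}_n$ is printed as $i^{1-n}/2$, which is the negative of ours. This is a misprint: the proof there works with the expression in \cite[Lemma 4.1]{ls2}, which has our sign. As a check, take $k=2$ and $n=1$, so that $R_1=0$ and $r_1(E_4)=-\frac56$. Either sign gives $\mathcal{H}_{-1,1}(\tau)=-(\tau^2-\tau+1)$ on the ideal triangle with vertices $0,1,\infty$. Modularity then forces the value $-(3\tau^2-3\tau+1)$ on the triangle with vertices $0,\frac12,1$. There the sum equals $4\tau(\tau-1)$, so the factor must be $-\frac12$.
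\end{remark}

The proof in \cite{ls2} is a verification. It computes the images of $\mathcal{H}_{1-k,n}$ under the operators $\xi_{2-2k}$ and $\mathcal{D}^{2k-1}$ from series representations of $R_n$. It then shows that the right-hand side of \eqref{eq splitting} is modular, using the formula of Kohnen and Zagier \cite{kz} for the period polynomial of $R_n$, and it compares the singularities of the two sides. We know of no other proof for general $k$. When $S_{2k}=\{0\}$, the series \eqref{eq Petersson} has a closed form in terms of the $j$-function, and its periods have recently been studied from this point of view by Sakharova \cite{sakharova}, who integrates around an ideal triangle, and by Au \cite{au}, who uses a differential identity for the kernel.

\subsection{Poincar\'e series with an even or odd seed}
We evaluate \eqref{eq H} directly. For a $1$-periodic function $g$ let
\[
P[g]:=\sum_{M\in\Gamma_\infty\backslash\Gamma}g|_{2k}M,\qquad \Gamma_\infty:=\left\{\pm\smat 1\ell01:\ell\in\Z\right\}.
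\]
For fixed $\tau$ we use the seed
\[
\varphi(z):=\frac{1}{1-e(\tau-z)}+\frac{(-1)^n}{1-e(\tau+z)}.
\]
It is meromorphic on all of $\C$ and satisfies $\varphi(-z)=(-1)^n\varphi(z)$. The first step is to note that Petersson's series, suitably normalized, differs from $P[\varphi]$ by a holomorphic modular form. The period of that form accounts for both Eichler integrals of $R_n$. With the period of $P[\varphi]$ defined as in \eqref{eq period} below, we obtain the following.

\begin{proposition}\label{proposition kernel}
For $\tau\notin E_1$,
\[
\mathcal{H}_{1-k,n}(\tau)=r_n(P[\varphi])+(-1)^{n+1}\left(r_n(E_{2k})+\frac{(2k-2)!}{(4\pi)^{2k-1}}\mathcal{E}_{R_n}(\tau)\right)-R_n^*(\tau).
\]
\end{proposition}

The second step is to compute $r_n(P[\varphi])$. Two of the cosets give $\mathcal{B}_n$. By the parity of $\varphi$, the others combine to an integral over the whole imaginary axis, which we close by a large semicircle. The poles give $\mathcal{S}_n$, and the semicircle gives the Eisenstein term.

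\begin{proposition}\label{proposition period}
For $\tau\notin E_1$ and $n\geq1$,
\[
r_n(P[\varphi])=\mathcal{B}_n(\tau)+\mathcal{S}_n(\tau)+\delta_{n=2k-2}\left(2r_{n}(E_{2k})-\frac{(2k-2)!}{(2\pi)^{2k-1}}\mathcal{E}_{E_{2k}}(\tau)\right).
\]
\end{proposition}

Theorem~\ref{theorem splitting} follows by inserting one formula into the other. The argument uses nothing about $R_n$ beyond its definition. It needs neither the operators $\xi_{2-2k}$ and $\mathcal{D}^{2k-1}$ nor any transformation law for the terms on the right of \eqref{eq splitting}.

Several of the ideas have a history. Pairing $\smat abcd$ with $\smat a{-b}{-c}d$ in order to complete a period to an integral over a full line is a device of Kohnen and Zagier \cite{kz}, who apply it to series of rational functions. What we add is the seed $\varphi$, which makes it applicable to Petersson's series. Near the real line, $\varphi$ is a generating function for $e(-mz)+(-1)^ne(mz)$, so Proposition~\ref{proposition period} is close in spirit to Knopp's relation between the periods of the Poincar\'e series of indices $m$ and $-m$ (see \cite{knopp, hk}). The partial series $\psi$ of Section~\ref{section period} is an analogue of the period function of the Eisenstein series in the work of Lewis and Zagier \cite{lz}. Fourier expansions like the one in Section~\ref{section kernel} are standard, compare \cite{bk}.

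\subsection{The period polynomial of $R_n$}
The main step of \cite{ls2} can now be run backwards. For $f\in S_{2k}$ let $r_f(\tau):=\int_0^{i\infty}f(z)(z-\tau)^{2k-2}dz$, and let $\beta_n$ be the polynomial which equals $r_n(E_{2k})+\mathcal{B}_n$ for $0<u<1$.

\begin{corollary}[Kohnen and Zagier \cite{kz}]\label{corollary KZ}
For $0<n<2k-2$,
\[
\left(\tfrac i2\right)^{2k-1}\big(r_{R_n}(-\tau)-(-1)^nr_{R_n}(\tau)\big)=\beta_n(\tau)-\tau^{2k-2}\beta_n\left(1-\tfrac1\tau\right).
\]
\end{corollary}

Section~\ref{section preliminaries} collects the textbook facts that we need. The two propositions are proved in Sections~\ref{section kernel} and~\ref{section period}, and the theorem and its corollary in Section~\ref{section theorem}.

\section{Preliminaries}\label{section preliminaries}

A reference for this section is \cite[Chapters 3 and 7]{iwaniec}. We put $S:=\smat0{-1}10$. For $M=\smat abcd$ we put $M':=\smat a{-b}{-c}d$, so that $M'z=-M(-z)$.

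\subsection{Periods}
Let $f$ be a meromorphic modular form of weight $2k$ with no poles on $i\R_+$ and with a finite limit $f(i\infty)$. We set
\begin{equation}\label{eq period}
r_n(f):=\int_0^\infty\Big(f(iy)-f(i\infty)\big(1+(iy)^{-2k}\big)\Big)y^n\,dy.
\end{equation}
The integral converges, and the substitution $y\mapsto1/y$ gives $r_n(f)=(-1)^kr_{2k-2-n}(f)$. For $f\in M_{2k}$, splitting it at $y=1$ gives Hecke's formula for $n!(2\pi)^{-n-1}L_f(n+1)$, so the notation is consistent. For $m\geq1$ the Eisenstein series has the coefficients
\begin{equation}\label{eq Eisenstein coefficients}
c_{E_{2k}}(m)=\frac{(2\pi i)^{2k}}{(2k-1)!\,\zeta(2k)}\sigma_{2k-1}(m).
\end{equation}
Since $\sum_{m\geq1}\sigma_{2k-1}(m)m^{-s}=\zeta(s)\zeta(s+1-2k)$, it follows that
\begin{equation}\label{eq Eisenstein periods}
r_{2k-2}(E_{2k})=\frac{(-1)^{k-1}\pi\zeta(2k-1)}{(2k-1)\zeta(2k)},\qquad r_n(E_{2k})=0\quad\text{for even }0<n<2k-2.
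\end{equation}

\subsection{Poincar\'e series}
Suppose that $g$ is $1$-periodic and meromorphic on $\HH$, is bounded near $\R$, and has a finite limit at $i\infty$. Comparison with $E_{2k}=P[1]$ shows that $P[g]$ converges absolutely, away from the orbits of the poles of $g$, to a meromorphic modular form with the same limit at $i\infty$.

For $m\geq1$, the cusp form $P_m:=P[e(mz)]$ satisfies $\langle f,P_m\rangle=(2k-2)!(4\pi m)^{1-2k}c_f(m)$ for all $f\in S_{2k}$. It is real on $i\R_+$, where the terms of $M$ and $M'$ are complex conjugates. Hence $r_n(P_m)=\langle P_m,R_n\rangle$ is real, and so is $c_{R_n}(m)$. If $\sum_m|\lambda_m|<\infty$, we get
\begin{equation}\label{eq Poincare period}
r_n\bigg(P\Big[\sum_{m\geq1}\lambda_me(mz)\Big]\bigg)=\sum_{m\geq1}\lambda_mr_n(P_m)=(2k-2)!\sum_{m\geq1}\lambda_m\frac{c_{R_n}(m)}{(4\pi m)^{2k-1}}.
\end{equation}
The first equality holds because $\sum_m\lambda_mP_m$ converges pointwise, and therefore in the finite-dimensional space $S_{2k}$.

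\section{The proof of Proposition~\ref{proposition kernel}}\label{section kernel}

Summing a finite geometric series, we find
\[
K(z,\tau):=\frac{(\tau-\overline\tau)^{2k-1}}{(z-\tau)(z-\overline\tau)^{2k-1}}=\frac1{z-\tau}-\sum_{j=0}^{2k-2}\frac{(2iv)^j}{(z-\overline\tau)^{j+1}}.
\]
The identity $Mz-M\tau=\frac{z-\tau}{(cz+d)(c\tau+d)}$ shows that $K|_{2-2k,\tau}M=K|_{2k,z}M^{-1}$. Consequently,
\begin{equation}\label{eq kernel}
\frac{(2i)^{2k-2}}{2\pi}H_{k,k-1}(z,\tau)=P[g](z),\qquad g(z):=\frac1{2\pi i}\sum_{\ell\in\Z}K(z+\ell,\tau).
\end{equation}
With symmetric summation over $\ell$, the partial fraction expansion of the cotangent and its derivatives read
\[
\frac1{2\pi i}\sum_{\ell\in\Z}\frac1{x+\ell}=\frac1{1-e(-x)}-\frac12,\qquad
\frac{-1}{2\pi i}\sum_{\ell\in\Z}\frac1{(x+\ell)^{j+1}}=\frac{\delta_{j=0}}2+\sum_{m\geq1}\frac{(-2\pi im)^j}{j!}e(mx),
\]
for $x\in\C\setminus\Z$ and $x\in\HH$, respectively. We apply the first with $x=z-\tau$ and the second with $x=z-\overline\tau$. This gives
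\[
g(z)=\frac1{1-e(\tau-z)}+\sum_{m\geq1}\gamma_me(mz),
\]
where
\[
\gamma_m:=e(-m\overline\tau)\sum_{j=0}^{2k-2}\frac{(4\pi mv)^j}{j!}=\frac{\Gamma(2k-1,4\pi mv)}{(2k-2)!}e(-m\tau).
\]
In particular $g(i\infty)=0$, so $\mathcal{H}_{1-k,n}(\tau)=r_n(P[g])$. Expanding the second summand of $\varphi$ as a geometric series, we can write
\[
g(z)=\varphi(z)+(-1)^{n+1}\Big(1+\sum_{m\geq1}e(m\tau)e(mz)\Big)+\sum_{m\geq1}\gamma_me(mz)\qquad(z\in\HH).
\]
The proposition now follows from \eqref{eq Poincare period}, applied with $\lambda_m=e(m\tau)$ and with $\lambda_m=\gamma_m$. \qed

\section{The proof of Proposition~\ref{proposition period}}\label{section period}

Let $n\geq1$ and $\tau\notin E_1$. Implied constants may depend on $k$ and $\tau$. We consider the partial Poincar\'e series
\[
\psi(z):=\sum_{\substack{c,d\geq1\\(c,d)=1}}\frac{\varphi(Mz)}{(cz+d)^{2k}}\qquad(\Re(z)\geq0,\ z\neq0),
\]
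where $M\in\Gamma$ is any matrix with bottom row $(c,d)$. In this half-plane $|cz+d|^2\geq c^2|z|^2+d^2$, and hence
\begin{equation}\label{eq bounds}
|\Im(Mz)|\leq\min\Big\{\frac1{|z|},\frac1{2cd}\Big\},\qquad
\sum_{c,d\geq1}\frac1{|cz+d|^{2k}}\ll\sum_{d\geq1}\int_0^\infty\frac{dt}{(t|z|+d)^{2k}}\ll\frac1{|z|}.
\end{equation}
On the strip $|\Im(t)|\leq v/2$, the function $\varphi(t)$ and its derivative are bounded. By \eqref{eq bounds}, the point $Mz$ lies in this strip as soon as $cd\geq1/v$ or $|z|\geq2/v$. Thus $\psi$ converges absolutely away from the poles of its terms. There are only finitely many such poles, they lie in $|z|\leq1/v$, and there are none if $v>\frac12$.

The cosets in $\Gamma_\infty\backslash\Gamma$ are represented by $I$, $S$, the matrices $M$ occurring in $\psi$, and their reflections $M'$. The parity of $\varphi$ gives $(\varphi|_{2k}M')(z)=(-1)^n(\varphi|_{2k}M)(-z)$, so
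\[
P[\varphi](iy)=\varphi(iy)+(iy)^{-2k}\varphi(i/y)+\psi(iy)+(-1)^n\psi(-iy).
\]
We insert this into \eqref{eq period}, note that $\varphi(i\infty)=(-1)^n$, and substitute $y\mapsto1/y$ in the second term and $y\mapsto-y$ in the fourth. The result is
\begin{equation}\label{eq decomposition}
r_n(P[\varphi])=J_n+(-1)^kJ_{2k-2-n}+(-i)^{n+1}\lim_{Y\to\infty}\int_{-iY}^{iY}\psi(z)z^n\,dz,
\end{equation}
where $J_\ell:=\int_0^\infty(\varphi(iy)-(-1)^n)y^\ell\,dy$. Let $C_Y$ be the semicircle from $-iY$ through $Y$ to $iY$. The next three lemmas produce the three terms of the proposition.

\begin{lemma}\label{lemma Bernoulli}
We have $J_n+(-1)^kJ_{2k-2-n}=\mathcal{B}_n(\tau)$.
\end{lemma}

\begin{proof}
Let $\ell\geq0$ with $\ell\equiv n\pmod2$. As a function of $\tau$, the integral $J_\ell$ is $1$-periodic, and it is holomorphic on the whole strip $0<u<1$ in $\C$. So it suffices to compute it for real $0<\tau<1$. Then
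\[
\varphi(iy)-(-1)^n=\sum_{m\geq1}\big((-1)^\ell e(m\tau)-e(-m\tau)\big)e^{-2\pi my}.
\]
Since $e(\tau)\neq1$, the partial sums of these geometric series are uniformly $O(e^{-2\pi y})$, and we may integrate termwise. The Fourier series of the Bernoulli polynomial gives
\[
J_\ell=\frac{(-1)^\ell\,\ell!}{(2\pi)^{\ell+1}}\sum_{m\neq0}\frac{e(m\tau)}{m^{\ell+1}}=\frac{(-i)^{\ell+1}}{\ell+1}B_{\ell+1}(\tau).
\]
It remains to note that $(-1)^k(-i)^{2k-1-n}=i^{n+1}$.
\end{proof}

\begin{lemma}\label{lemma residues}
For $Y\geq2/v$ we have
\[
(-i)^{n+1}\bigg(\int_{-iY}^{iY}-\int_{C_Y}\bigg)\psi(z)z^n\,dz=\mathcal{S}_n(\tau).
\]
\end{lemma}

\begin{proof}
The substitution $t=Mz$ turns the term $(\varphi|_{2k}M)(z)z^n\,dz$ into $\varphi(t)\,(t^n|_{2-2k}M^{-1})\,dt$. The poles of $\varphi$ are simple, with residue $\frac1{2\pi i}$ on $\tau+\Z$ and $-\frac{(-1)^n}{2\pi i}$ on $-\tau+\Z$. We absorb the translations into $M$. That is, we count only the poles $t=\pm\tau$, but let $M$ run through all matrices in $\Gamma$ with positive bottom row. Then $M^{-1}$ runs through the matrices whose first column has signs $(+,-)$.

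Let $L$ run through the matrices in $\Gamma$ with positive first column. Each of $S^{-1}L$ and $L'$ then runs once through the matrices $M^{-1}$. Using the first parametrization for $t=\tau$ and the second for $t=-\tau$, we find that each $L$ accounts for two poles:
\begin{align*}
z&=S^{-1}L\tau=-1/L\tau,&&\text{with residue }\ \frac{(-1)^n}{2\pi i}\,\tau^{2k-2-n}\big|_{2-2k}L,\\
z&=L'(-\tau)=-L\tau,&&\text{with residue }\ -\frac1{2\pi i}\,\tau^n\big|_{2-2k}L.
\end{align*}
Neither lies on the imaginary axis, as $\tau\notin E_1$, and each lies in the right half-plane exactly when $\Re(L\tau)<0$. By the discussion after \eqref{eq bounds}, this happens for finitely many $L$ (for none if $v>\frac12$), and the poles are then inside the contour.

On the contour, the values $\varphi(Mz)$ are bounded uniformly in $M$. Since $n\geq1$, the second bound in \eqref{eq bounds} allows us to integrate termwise. The contour runs clockwise, so the residue theorem gives
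\[
\bigg(\int_{-iY}^{iY}-\int_{C_Y}\bigg)\psi(z)z^n\,dz=\sum_{L:\ \Re(L\tau)<0}\left(\tau^n-(-1)^n\tau^{2k-2-n}\right)\Big|_{2-2k}L.
\]
The matrices with $ac>0$ are the $\pm L$, which accounts for the factor $\frac12$ in $\mathcal{S}_n$.
\end{proof}

\begin{lemma}\label{lemma arc}
We have
\[
(-i)^{n+1}\lim_{Y\to\infty}\int_{C_Y}\psi(z)z^n\,dz=\delta_{n=2k-2}\left(2r_{n}(E_{2k})-\frac{(2k-2)!}{(2\pi)^{2k-1}}\mathcal{E}_{E_{2k}}(\tau)\right).
\]
\end{lemma}

\begin{proof}
Let $\Re(z)\geq0$ and $|z|\geq2/v$. From $|Mz-\frac ac|=\frac1{c|cz+d|}\leq\frac1{|z|}$ we get $\varphi(Mz)=\varphi(\frac ac)+O(|z|^{-1})$. Fix $c$ and the class of $a$ modulo $c$. As $ad\equiv1\pmod c$, the quotient $d/c$ then runs through $x,x+1,x+2,\dots$ for some $0<x\leq1$. Comparing sums with integrals, we have, uniformly in $x$,
\[
\sum_{\ell\geq0}(z+x+\ell)^{-2k}=\frac{z^{1-2k}}{2k-1}+O(|z|^{-2k}),\qquad\sum_{\ell\geq0}|z+x+\ell|^{-2k}\ll|z|^{1-2k}.
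\]
Since $\sum_cc^{1-2k}$ converges, summation over $a$ and $c$ yields
\[
\psi(z)=\frac{A}{2k-1}z^{1-2k}+O(|z|^{-2k}),\qquad A:=\sum_{c\geq1}c^{-2k}\sum_{\substack{a\bmod c\\(a,c)=1}}\varphi\Big(\frac ac\Big).
\]
So the left-hand side of the lemma vanishes for $n<2k-2$, and it equals $(-1)^{k-1}\pi A/(2k-1)$ for $n=2k-2$. In the latter case $\varphi(t)=\sum_{m\geq0}e(m\tau)(e(mt)+e(-mt))$ for real $t$. Multiplying $A$ by $\zeta(2k)$ removes the condition $(a,c)=1$, and we obtain
\[
\zeta(2k)A=2\sum_{m\geq0}e(m\tau)\sum_{c\mid m}c^{1-2k}=2\zeta(2k-1)+2\sum_{m\geq1}\frac{\sigma_{2k-1}(m)}{m^{2k-1}}e(m\tau).
\]
Now compare with \eqref{eq Eisenstein coefficients} and \eqref{eq Eisenstein periods}.
\end{proof}

Inserting the three lemmas into \eqref{eq decomposition} proves Proposition~\ref{proposition period}.

\section{The proof of Theorem~\ref{theorem splitting} and Corollary~\ref{corollary KZ}}\label{section theorem}

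\begin{proof}[Proof of Theorem~\ref{theorem splitting}]
First let $\tau\notin E_1$. For $n\geq1$ we combine Propositions~\ref{proposition kernel} and~\ref{proposition period}. This gives \eqref{eq splitting}, because \eqref{eq Eisenstein periods} implies
\[
\big((-1)^{n+1}+2\delta_{n=2k-2}\big)r_n(E_{2k})=r_n(E_{2k}).
\]
The case $n=0$ follows from the case $n=2k-2$. Indeed, replacing $n$ by $2k-2-n$ multiplies each of $r_n$, $R_n$, $\mathcal{B}_n$, and $\mathcal{S}_n$ by $(-1)^k$, and hence does the same to both sides of \eqref{eq splitting}.

Now let $\Re(M\tau)=0$, and put $\tau_\varepsilon:=M^{-1}(M\tau+\varepsilon)$ for small real $\varepsilon$. The Eichler integrals are continuous. So we only have to show that $\mathcal{H}_{1-k,n}(\tau)$ is the mean of the two one-sided limits of $\mathcal{H}_{1-k,n}(\tau_\varepsilon)$ at $\varepsilon=0$. This is the Sokhotski--Plemelj formula, which applies as follows.

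Fix a large $Y$. By \eqref{eq kernel}, on $\Im(z)\geq Y$ the series $H_{k,k-1}(z,\tau_\varepsilon)$ is a holomorphic function of $e(z)$ which vanishes at $e(z)=0$ and is bounded uniformly in $\varepsilon$. By Schwarz's lemma it is uniformly $O(|e(z)|)$. Hence the part of \eqref{eq H} over $y\geq Y$ is continuous in $\varepsilon$, and by modularity so is the part over $y\leq1/Y$.

A matrix $\smat abcd\in\Gamma$ which maps a point $iy$ into $i\R_+$ satisfies $acy^2+bd=0$. As $ac\cdot bd=bc(bc+1)\geq0$, it has $ac=bd=0$, so it is $\pm I$ or $\pm S$. The only poles of $H_{k,k-1}(z,\tau_\varepsilon)$ that approach the path are therefore $p_1:=M\tau+\varepsilon$ and $p_2:=-1/p_1$, and both change sides with the sign of $\varepsilon$. On $[1/Y,Y]$ the integrand is a continuous function of $(y,\varepsilon)$ plus $\sum_{j=1}^2\rho_j(\varepsilon)/(iy-p_j)$, with continuous $\rho_j$. Finally, when $p$ tends to an interior point of the path from the left or from the right, the elementary integral $\int_{1/Y}^Y\frac{dy}{iy-p}$ tends to its principal value plus or minus $\pi$, respectively. Taking the mean proves the claim.
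\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary KZ}]
For $f\in S_{2k}$ with real coefficients, termwise integration gives
\begin{align*}
\frac{(2k-2)!}{(4\pi)^{2k-1}}\mathcal{E}_f(\tau)&=-\left(\tfrac i2\right)^{2k-1}\int_\tau^{i\infty}f(z)(z-\tau)^{2k-2}dz,\\
f^*(\tau)&=\left(\tfrac i2\right)^{2k-1}\int_{-\overline\tau}^{i\infty}f(z)(z+\tau)^{2k-2}dz.
\end{align*}
The operator $|_{2-2k}(I-S)$ sends these two integrals to $r_f(\tau)$ and $r_f(-\tau)$, and it annihilates $\mathcal{H}_{1-k,n}$ by \eqref{eq Petersson}. We apply it to \eqref{eq splitting} at points $\tau$ near $i$ with $u>0$. There $\mathcal{S}_n(\tau)=\mathcal{S}_n(-1/\tau)=0$, so $\mathcal{P}_{1-k,n}(\tau)=\beta_n(\tau)$ and $\mathcal{P}_{1-k,n}(-1/\tau)=\beta_n(1-1/\tau)$. This proves the stated identity of polynomials on an open set, and hence everywhere.
\end{proof}

\begin{thebibliography}{99}

\bibitem{au} K.~C.~Au, \emph{Integral of meromorphic modular forms via a two-variable kernel}, preprint (2026), arXiv:2612.17278.

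\bibitem{bk} K.~Bringmann and B.~Kane, \emph{A problem of Petersson about weight $0$ meromorphic modular forms}, Res. Math. Sci. \textbf{3} (2016), Paper No.~24.

\bibitem{bkk} K.~Bringmann, B.~Kane, and W.~Kohnen, \emph{Locally harmonic Maass forms and the kernel of the Shintani lift}, Int. Math. Res. Not. (2015), no.~11, 3185--3224.

\bibitem{bf} J.~H.~Bruinier and J.~Funke, \emph{On two geometric theta lifts}, Duke Math. J. \textbf{125} (2004), 45--90.

\bibitem{hk} S.~Y.~Husseini and M.~I.~Knopp, \emph{Eichler cohomology and automorphic forms}, Illinois J. Math. \textbf{15} (1971), 565--577.

\bibitem{iwaniec} H.~Iwaniec, \emph{Topics in classical automorphic forms}, Graduate Studies in Mathematics \textbf{17}, Amer. Math. Soc., 1997.

\bibitem{knopp} M.~I.~Knopp, \emph{Construction of automorphic forms on $H$-groups and supplementary Fourier series}, Trans. Amer. Math. Soc. \textbf{103} (1962), 168--188.

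\bibitem{kz} W.~Kohnen and D.~Zagier, \emph{Modular forms with rational periods}, in: Modular forms (Durham, 1983), Ellis Horwood, 1984, 197--249.

\bibitem{lz} J.~Lewis and D.~Zagier, \emph{Period functions for Maass wave forms. I}, Ann. of Math. \textbf{153} (2001), 191--258.

\bibitem{ls1} S.~L\"obrich and M.~Schwagenscheidt, \emph{Meromorphic modular forms with rational cycle integrals}, Int. Math. Res. Not. (2022); arXiv:1907.04024.

\bibitem{ls2} S.~L\"obrich and M.~Schwagenscheidt, \emph{Locally harmonic Maass forms and periods of meromorphic modular forms}, Trans. Amer. Math. Soc. \textbf{375} (2022), 501--524; arXiv:2006.10549.

\bibitem{sakharova} N.~Sakharova, \emph{An enhanced higher Green's function on the modular curve}, preprint (2026), arXiv:2610.17258.

\end{thebibliography}

\end{document}
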